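\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A Liouville theorem on the sphere]{A sharp Liouville theorem for the conformal covariant operators on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_{2m}$ be the conformal covariant operator of order $2m>n$ on $S^{n}$, with $n$ odd. We prove that the only positive solution of $P_{2m}u=(P_{2m}1)(\varepsilon u+u^{-\alpha})$ is the constant one whenever $0<\varepsilon<1$ and $0<\alpha\leq\frac{2m+n}{2m-n}$. This extends the Hang--Yang conjecture, known for small $\varepsilon$, to the whole interval and answers a question of Hyder and Ng\^{o}. The upper bounds on $\varepsilon$ and $\alpha$ are optimal. The proof rests on a sharp contraction property of the Green's operator, which holds in every order and needs no monotonicity of the nonlinearity.
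\end{abstract}
\maketitle

\section{Introduction}

Let $S^{n}\subset\mathbb{R}^{n+1}$, $n\geq1$, be the unit sphere and $\mu$ its standard measure. For $s>0$, let $P_{2s}$ be the operator which multiplies the spherical harmonics of degree $l$ by
\[
\frac{\Gamma\left(l+\frac{n}{2}+s\right)}{\Gamma\left(l+\frac{n}{2}-s\right)}.
\]
It is conformally covariant. When $s=m$ is an integer, it is the GJMS operator
\[
P_{2m}=\prod_{i=0}^{m-1}\left(-\Delta_{S^{n}}+\left(\frac{n}{2}+i\right)\left(\frac{n}{2}-i-1\right)\right).
\]
In particular $P_{2}$ is the conformal Laplacian and $P_{4}$ is the Paneitz operator.

Because of the M\"{o}bius group, the Yamabe equation on $S^{n}$ has a noncompact family of solutions. If the exponent or the coefficient of the linear term is lowered, only constants survive (see \cite{GS,BV,BL}). Such Liouville theorems give one route to the sharp Sobolev inequality.

When $2s>n$ the critical exponent is negative. The sharp Sobolev inequality was proved for $P_{4}$ on $S^{3}$ by Yang and Zhu \cite{YZ}, for $P_{n+1}$ and $P_{n+3}$ in all odd dimensions by Hang \cite{H}, and for $s-\frac{n}{2}\in(0,1)\cup(1,2)$ by Frank, K\"{o}nig and Tang \cite{FKT}. In their perturbation approach to the inequality on $S^{3}$, Hang and Yang \cite{HY} conjectured that for small $\delta>0$ every positive solution of $P_{4}u+\delta u=-u^{-7}$ is constant. This was proved by Zhang \cite{Z}. Hyder and Ng\^{o} \cite{HN} then studied the general equation
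\begin{equation}
P_{2s}u=\left(P_{2s}1\right)\left(\varepsilon u+u^{-\alpha}\right),\quad u>0\text{ on }S^{n},\label{eqmain}
\end{equation}
for odd $n\geq3$, integer $s>\frac{n}{2}$ and
\[
0<\alpha\leq\alpha_{\ast}=\frac{2s+n}{2s-n}.
\]
They showed that all solutions are constant if $0<\varepsilon<\varepsilon_{\ast}$, for some small $\varepsilon_{\ast}$, and also if $\varepsilon=0$ and $\alpha<\alpha_{\ast}$. Since the constant solution exists for every $\varepsilon<1$, they raised the question: does the Liouville theorem hold for $\varepsilon_{\ast}\leq\varepsilon<1$?

The obstacle is that $\varepsilon t+t^{-\alpha}$ is not monotone in $t$. The methods of moving planes and moving spheres for integral equations (\cite{CLO,Li}) need the nonlinearity to be monotone on the range of the solution. For small $\varepsilon$ this can be arranged by an a priori bound. For $\varepsilon>\frac{\alpha}{1+\alpha}$ the monotonicity has the wrong sign even at the constant solution. In this note we answer the question in all dimensions and all orders. Throughout, a solution means a positive Lipschitz function which satisfies the equation in the sense of distributions.

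\begin{theorem}
\label{thmmain}Assume $n\geq1$, $2s>n$ and $s-\frac{n}{2}$ is not an integer. Let $\alpha>0$ and $\varepsilon\geq0$.

\begin{itemize}
\item[(i)] If $\alpha\leq\alpha_{\ast}$, $\varepsilon<1$ and $(\alpha,\varepsilon)\neq(\alpha_{\ast},0)$, then the only solution of (\ref{eqmain}) is $u=(1-\varepsilon)^{-\frac{1}{1+\alpha}}$.

\item[(ii)] If $\varepsilon\geq1$, then (\ref{eqmain}) has no solution.

\item[(iii)] If $\alpha>\alpha_{\ast}$, then every neighborhood of $\frac{\alpha-\alpha_{\ast}}{\alpha+1}\in(0,1)$ contains an $\varepsilon$ for which (\ref{eqmain}) has a nonconstant smooth solution.
\end{itemize}
\end{theorem}

For example, in the setting of \cite{HY}, part (i) says that for every $0<\lambda<\frac{15}{16}$ the only positive solution of
\[
\Delta^{2}u+\frac{1}{2}\Delta u-\lambda u+u^{-7}=0\quad\text{on }S^{3}
\]
is $u=\lambda^{-1/8}$. At $\lambda=\frac{15}{16}$ this is the constant $Q$-curvature equation, which has nonconstant solutions.

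Part (i) is a special case of a statement in which only the size of the logarithmic derivative of the nonlinearity matters, and not its sign. For $a\in\mathbb{R}^{n+1}$ with $|a|<1$ we write
\[
b_{a}(x)=1-a\cdot x.
\]

\begin{theorem}
\label{thmgeneral}Assume $s>0$ and $s-\frac{n}{2}\notin\{0,1,2,\dots\}$. Let $f:(0,\infty)\rightarrow(0,\infty)$ be a $C^{1}$ function with
\begin{equation}
\left|tf^{\prime}(t)\right|\leq\frac{n+2s}{|n-2s|}f(t)\quad\text{for all }t>0.\label{eqf}
\end{equation}
If $u$ is a solution of $P_{2s}u=(P_{2s}1)f(u)$, then $u=cb_{a}^{s-\frac{n}{2}}$ for some $c>0$ and $|a|<1$. If $u$ is not constant, then $f(t)$ is a constant multiple of $t^{\frac{n+2s}{n-2s}}$ on the range of $u$.
\end{theorem}

Our main tool can be compared with the renormalization in \cite[Section 3]{H}. There a degenerating minimizing sequence for $P_{n+1}$ is made compact by the M\"{o}bius dilation which gives the function equal values at the north pole $N$ and the south pole $S$. The dilation factor is $\lambda=u(S)/u(N)$. The largest dilation that is needed for this normalization, over every pair of points, is measured (see Lemma \ref{lemchar}) by the quantity
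\begin{equation}
[h]=\sup_{x\neq y}\frac{|h(x)-h(y)|}{\sqrt{h(x)h(y)}\,|x-y|},\label{eqseminorm}
\end{equation}
defined for positive functions $h$ on $S^{n}$. Here $|x-y|$ is the distance in $\mathbb{R}^{n+1}$. For $h=u^{2}$ and the pair $N,S$, the quotient equals $\frac{1}{2}|\lambda-\lambda^{-1}|$.

For $\sigma>-\frac{n}{2}$ and a positive continuous function $h$, let
\begin{equation}
F=\frac{h^{-n-\sigma}}{\int_{S^{n}}h^{-n-\sigma}d\mu},\qquad T_{\sigma}h(x)=\left(\int_{S^{n}}|x-y|^{2\sigma}F(y)d\mu(y)\right)^{1/\sigma}.\label{eqT}
\end{equation}
When $\sigma=0$ this is understood as $T_{0}h(x)=\exp\int_{S^{n}}\log|x-y|^{2}F(y)d\mu(y)$.

\begin{theorem}
\label{thmcontraction}Let $\sigma>-\frac{n}{2}$ and let $h$ be a positive Lipschitz function on $S^{n}$. Then
\[
[T_{\sigma}h]\leq[h].
\]
Equality holds if and only if $h=cb_{a}$ for some $c>0$ and $|a|<1$.
\end{theorem}

The reflection identity used in the proof is the one behind the method of moving spheres (\cite{LZ,Li}, and \cite{JLX} on $S^{n}$). That reflections give gradient bounds is also known, see for example \cite{Ye}, and estimates at pairs of points are familiar for second order equations (\cite{AC}). What we add is that (\ref{eqseminorm}) accounts for all reflections of a given size at once and does not change when $h$ is replaced by $1/h$. The usual one sided comparison therefore becomes a two sided one, and this makes monotonicity unnecessary. For the critical power $f$, Theorem \ref{thmgeneral} is contained in the classification theorems of \cite{CLO,Li}, which we do not use.

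In Section \ref{sec2} we recall the Green's function and describe $[h]$ in terms of inversions. The three theorems are proved in Section \ref{sec3}. In Section \ref{sec4} we apply Theorem \ref{thmcontraction} to noncooperative systems and to the iteration of $T_{\sigma}$. Section \ref{sec5} contains an a priori estimate and comments on the remaining values of the parameters.

\section{Some preparations\label{sec2}}

\subsection{The Green's function and M\"{o}bius transformations}

Let $\sigma=s-\frac{n}{2}$ and assume $\sigma\notin\{0,1,2,\dots\}$. Then $P_{2s}$ is invertible, and $K=(P_{2s}1)P_{2s}^{-1}$ acts on spherical harmonics of degree $l$ by
\begin{equation}
\kappa_{l}=\prod_{i=0}^{l-1}\frac{i-\sigma}{i+n+\sigma}.\label{eqeigen}
\end{equation}
By the Funk--Hecke formula (see \cite{B,FKT}, and \cite[Section 2.1]{H} for integer $s$ and odd $n$),
\begin{equation}
K\varphi(x)=c_{n,\sigma}\int_{S^{n}}|x-y|^{2\sigma}\varphi(y)d\mu(y),\label{eqGreen}
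\end{equation}
where $c_{n,\sigma}>0$ is determined by $K1=1$.

For a M\"{o}bius transformation $\phi$ of $S^{n}$ with conformal factor $|\phi^{\prime}|$, let $h_{\phi}=|\phi^{\prime}|^{-1}h\circ\phi$. The functions $1_{\phi}$ are exactly the functions $(1-|a|^{2})^{-1/2}b_{a}$. The identity $|\phi(x)-\phi(y)|^{2}=|\phi^{\prime}(x)||\phi^{\prime}(y)||x-y|^{2}$ and a change of variables show that for all $\sigma>-\frac{n}{2}$,
\begin{equation}
T_{\sigma}(h_{\phi})=\operatorname{const}\cdot(T_{\sigma}h)_{\phi},\qquad T_{\sigma}b_{a}=\operatorname{const}\cdot b_{a}.\label{eqcov}
\end{equation}

\subsection{Normalization at two points}

A positive continuous function $h$ has $[h]<\infty$ exactly when it is Lipschitz, and $[h]=0$ exactly when it is constant. Clearly $[ch]=[h]$ for $c>0$.

\begin{lemma}
\label{lemconvex}Let $h,h_{1},\dots,h_{k}$ be positive Lipschitz functions, and let $t_{i}\geq0$ with $\sum_{i}t_{i}\leq1$. If
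\[
\left|\log\frac{h(x)}{h(y)}\right|\leq\sum_{i=1}^{k}t_{i}\left|\log\frac{h_{i}(x)}{h_{i}(y)}\right|\quad\text{for all }x,y\in S^{n},
\]
then $[h]\leq\sum_{i}t_{i}[h_{i}]$.
\end{lemma}

\begin{proof}
We have
\[
\frac{|h(x)-h(y)|}{\sqrt{h(x)h(y)}}=2\sinh\left(\frac{1}{2}\left|\log\frac{h(x)}{h(y)}\right|\right),
\]
and $\sinh$ is increasing and convex on $[0,\infty)$ with $\sinh0=0$.
\end{proof}

Given $L>0$ and $e\in S^{n}$, let
\[
z=\sqrt{1+L^{-2}}\,e,\qquad j(x)=\frac{1}{L^{2}|x-z|^{2}},\qquad Rx=z+j(x)(x-z).
\]
Thus $R$ is the inversion with center $z$ and radius $L^{-1}$. Since $|z|^{2}-1=L^{-2}$, it maps $S^{n}$ to itself: $Rx$ is the second point at which the line through $z$ and $x$ meets $S^{n}$. Its conformal factor is $j$, and $j(Rx)=j(x)^{-1}$. It exchanges the open cap
\[
\Omega=\{x\in S^{n}:j(x)>1\}
\]
with $S^{n}\setminus\overline{\Omega}$. We suppress the dependence of $z,j,R,\Omega$ on $L$ and $e$. Direct computation gives
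\begin{gather}
L|x-Rx|=j(x)^{1/2}-j(x)^{-1/2}\quad\text{for }x\in\Omega,\label{eqdist}\\
j\leq\left(L+\sqrt{1+L^{2}}\right)^{2}\quad\text{on }S^{n},\label{eqjmax}\\
1+j^{-1}=2(1+L^{2})b_{a_{0}}\quad\text{on }S^{n},\text{ where }a_{0}=\frac{L}{\sqrt{1+L^{2}}}e.\label{eqbubble}
\end{gather}
For fixed $L$, every ordered pair $(x,y)$ of distinct points of $S^{n}$ has the form $(x,Rx)$ with $x\in\Omega$, for a suitable $e$. Indeed, we follow the ray from $y$ through $x$ beyond $x$, and let $z$ be the point where it reaches the norm $\sqrt{1+L^{-2}}$.

\begin{lemma}
\label{lemchar}For a positive function $h$ on $S^{n}$ and $L>0$, the following are equivalent.

\begin{itemize}
\item[(a)] $[h]\leq L$.

\item[(b)] $h(Rx)\leq j(x)h(x)$ for every $e\in S^{n}$ and $x\in\Omega$.

\item[(c)] For any $x,y\in S^{n}$ there is an $a$ with $|a|\leq L/\sqrt{1+L^{2}}$ such that $h/b_{a}$ takes the same value at $x$ and $y$.
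\end{itemize}

\noindent Moreover $[b_{a}]=|a|/\sqrt{1-|a|^{2}}$.
\end{lemma}

If $\phi$ is chosen so that $(b_{a})_{\phi}$ is constant, then $h_{\phi}$ is a multiple of $(h/b_{a})\circ\phi$. So (c) is the normalization of \cite{H}, carried out at an arbitrary pair of points.

\begin{proof}
Statement (a) says that
\begin{equation}
\left(\frac{h(y)}{h(x)}\right)^{1/2}-\left(\frac{h(y)}{h(x)}\right)^{-1/2}\leq L|x-y|\label{eqpair}
\end{equation}
for all ordered pairs $(x,y)$. Since $t^{1/2}-t^{-1/2}$ is increasing, (\ref{eqdist}) shows that this is equivalent to (b).

Next we compute $[b_{a}]$. Up to a constant factor, $b_{a}$ equals $b(x)=\sqrt{1+A^{2}}-A\,\xi\cdot x$ with $\xi\in S^{n}$ and $A=|a|/\sqrt{1-|a|^{2}}$. For $x\neq y$, the vectors $w=\frac{x+y}{2}$ and $d=\frac{x-y}{2}$ are orthogonal and $|w|^{2}+|d|^{2}=1$. Hence $\xi\cdot w=p_{1}|w|$ and $\xi\cdot d=p_{2}|d|$ with $p_{1}^{2}+p_{2}^{2}\leq1$. The Cauchy--Schwarz inequality gives
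\[
p_{1}A|w|+|p_{2}|\sqrt{1+A^{2}|d|^{2}}\leq\sqrt{1+A^{2}},
\]
and so
\[
b(x)b(y)=\left(\sqrt{1+A^{2}}-p_{1}A|w|\right)^{2}-p_{2}^{2}A^{2}|d|^{2}\geq p_{2}^{2}.
\]
Since $|b(x)-b(y)|=A|p_{2}||x-y|$, we get $[b]\leq A$. The pair $\pm\xi$ gives equality. In particular (c) implies (a).

Finally assume (b), and let $x\neq y$ with $h(x)\leq h(y)$. Choose $e$ such that $x\in\Omega$ and $y=Rx$. Then $1\leq h(y)/h(x)\leq j(x)$, while $b_{a_{0}}(y)/b_{a_{0}}(x)=j(x)$ by (\ref{eqbubble}). Hence (c) holds with $a=ta_{0}$ for some $t\in[0,1]$.
\end{proof}

The next lemma identifies the functions for which one of the comparisons in (b) is an identity.

\begin{lemma}
\label{lemrigid}Assume $[h]\leq L$ and, for some $e\in S^{n}$, $h(Rx)=j(x)h(x)$ for all $x\in\Omega$. Then $h=cb_{a_{0}}$ for some $c>0$, with $a_{0}$ as in (\ref{eqbubble}). In particular $[h]=L$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ be a point at which $h$ is differentiable, and let $y=Rx$. By (\ref{eqpair}) and (\ref{eqdist}), the function
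\[
\xi\mapsto\left(\frac{h(y)}{h(\xi)}\right)^{1/2}-\left(\frac{h(y)}{h(\xi)}\right)^{-1/2}-L|\xi-y|
\]
is nonpositive on $S^{n}$ and vanishes at $\xi=x$. So its gradient vanishes at $x$. Since $x$ lies between $y$ and $z$,
\[
\frac{x-y}{|x-y|}=\frac{z-x}{|z-x|}=Lj(x)^{1/2}(z-x).
\]
Let $z^{\top}$ be the component of $z$ tangent to $S^{n}$ at $x$. We obtain at $x$
\[
\frac{1}{2}\left(j^{1/2}+j^{-1/2}\right)\nabla\log h=-L^{2}j^{1/2}z^{\top}.
\]
Because $\nabla(j^{-1})=-2L^{2}z^{\top}$, this reads $\nabla\log h=\nabla\log(1+j^{-1})$. It holds almost everywhere in $\Omega$. As $h$ is Lipschitz and $\Omega$ is connected, $h=c_{1}(1+j^{-1})$ on $\Omega$ for a constant $c_{1}>0$. For $x\in\Omega$ we then have
\[
h(Rx)=c_{1}\left(j(x)+1\right)=c_{1}\left(1+j(Rx)^{-1}\right).
\]
Hence $h=c_{1}(1+j^{-1})$ on all of $S^{n}$, and the lemma follows from (\ref{eqbubble}) and Lemma \ref{lemchar}.
\end{proof}

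\section{The proof of the theorems\label{sec3}}

\subsection{The contraction property}

Fix $\sigma>-\frac{n}{2}$. Assume $[h]\leq L$ with $L>0$, and let $F$ be as in (\ref{eqT}). For $e\in S^{n}$ we define on $\Omega$
\[
\theta=1-j^{-1}>0,\qquad D=j^{n+\sigma}\,F\circ R-F.
\]
Since $n+\sigma>0$, Lemma \ref{lemchar} gives $D\geq0$. Let $\nu=\max\{1,2\sigma-1\}$ and
\[
\delta(h,L)=\min_{e\in S^{n}}\int_{\Omega}\theta^{\nu}Dd\mu\geq0.
\]
The integral is continuous in $(h,L,e)$, with the uniform topology on $h$. So the minimum is attained and $\delta$ is continuous. By Lemma \ref{lemrigid},
\begin{equation}
\delta(h,L)=0\quad\Longrightarrow\quad h=cb_{a}\text{ for some }c,a,\text{ and }[h]=L.\label{eqdelta}
\end{equation}

\begin{proposition}
\label{propquant}Let $I\subset(0,\infty)$ be a compact interval. There is a $c_{0}=c_{0}(n,\sigma,I)>0$ such that if $L\in I$ and $[h]\leq L$, then
\[
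[T_{\sigma}h]\leq\left(1-c_{0}\delta(h,L)\right)L.
\]
\end{proposition}

\begin{proof}
Below $c$ and $C$ are positive constants which depend only on $n,\sigma$ and $I$. By Lemma \ref{lemchar} and (\ref{eqjmax}), $j\leq C$ and $\max h\leq C\min h$. Hence $F\leq C$ and $\delta(h,L)\leq C$. Since $2\sigma>-n$, also
\[
0<v(x):=\int_{S^{n}}|x-y|^{2\sigma}F(y)d\mu(y)\leq C.
\]

Fix $e\in S^{n}$. For $x,y\in S^{n}$ let
\[
q(x,y)=L^{2}|x-z|^{2}|y-z|^{2}-2(x-z)\cdot(y-z)+L^{-2}.
\]
Expanding the squares, we find
\begin{gather}
q(x,y)=\frac{|Rx-y|^{2}}{j(x)}=\frac{|x-Ry|^{2}}{j(y)},\qquad q(x,Ry)=j(y)|x-y|^{2},\label{eqq1}\\
q(x,y)-|x-y|^{2}=L^{-2}\theta(x)\theta(y)\quad\text{for }x,y\in\Omega.\label{eqq2}
\end{gather}
For distinct $x,y\in\Omega$ let
\[
k(x,y)=\int_{|x-y|^{2}}^{q(x,y)}t^{\sigma-1}dt,\qquad\tau(x)=\log\frac{j(x)\,T_{\sigma}h(x)}{T_{\sigma}h(Rx)}.
\]
We claim that
\begin{equation}
\int_{0}^{\tau(x)}v(x)\exp(-\sigma t)dt=\int_{\Omega}k(x,y)D(y)d\mu(y).\label{eqidentity}
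\end{equation}
Assume first $\sigma\neq0$. The left hand side equals $\sigma^{-1}\left(v(x)-j(x)^{-\sigma}v(Rx)\right)$, which by (\ref{eqq1}) is
\[
\frac{1}{\sigma}\int_{S^{n}}\left(|x-y|^{2\sigma}-q(x,y)^{\sigma}\right)F(y)d\mu(y).
\]
The part of this integral over $\Omega$ is $-\int_{\Omega}k(x,y)F(y)d\mu(y)$. In the other part we replace $y$ by $Ry$. The Jacobian is $j^{n}$, so by (\ref{eqq1}) that part equals $\int_{\Omega}k(x,y)j(y)^{n+\sigma}F(Ry)d\mu(y)$. This gives (\ref{eqidentity}). If $\sigma=0$, then $v=1$ and
\[
\tau(x)=\int_{S^{n}}\log\frac{|x-y|^{2}}{q(x,y)}F(y)d\mu(y),
\]
and the same splitting applies.

Next we show that
\begin{equation}
k(x,y)\geq c\,\theta(x)\theta(y)^{\nu}.\label{eqkernel}
\end{equation}
If $\sigma\leq1$, this follows from (\ref{eqq2}), because $q\leq4$ on $\Omega\times\Omega$ and so $t^{\sigma-1}\geq4^{\sigma-1}$ in the integral defining $k$. If $\sigma>1$, then $k\geq\sigma^{-1}q^{\sigma-1}\left(q-|x-y|^{2}\right)$. Moreover
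\[
|x-Ry|\geq|Ry-z|-|x-z|\geq L^{-1}\left(j(y)^{1/2}-1\right),
\]
so that $q(x,y)\geq L^{-2}\left(1-j(y)^{-1/2}\right)^{2}\geq\frac{1}{4}L^{-2}\theta(y)^{2}$. Together with (\ref{eqq2}) this gives (\ref{eqkernel}).

By (\ref{eqkernel}), the right hand side of (\ref{eqidentity}) is at least $c\,\delta(h,L)\theta(x)$. In particular $\tau(x)\geq0$. The integrand on the left lies between $v(x)$ and $j(x)^{-\sigma}v(Rx)$, so it is at most $C$. Since $1<j\leq C$ on $\Omega$, we have $\theta\geq c\log j$ there. It follows that $\tau(x)\geq c_{0}\delta(h,L)\log j(x)$ for some $c_{0}=c_{0}(n,\sigma,I)>0$. We take $c_{0}$ so small that $\gamma=1-c_{0}\delta(h,L)$ lies in $[0,1]$. Then
\[
\log\frac{T_{\sigma}h(Rx)}{T_{\sigma}h(x)}\leq\gamma\log j(x)\quad\text{for all }e\in S^{n}\text{ and }x\in\Omega.
\]

Now let $x\neq y$ with $T_{\sigma}h(x)\leq T_{\sigma}h(y)$, and choose $e$ such that $x\in\Omega$ and $y=Rx$. By the convexity of $\sinh$ and (\ref{eqdist}),
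\[
2\sinh\left(\frac{1}{2}\log\frac{T_{\sigma}h(y)}{T_{\sigma}h(x)}\right)\leq2\gamma\sinh\left(\frac{1}{2}\log j(x)\right)=\gamma L|x-y|.
\]
Hence $[T_{\sigma}h]\leq\gamma L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcontraction}]
If $h=cb_{a}$, and in particular if $h$ is constant, then $[T_{\sigma}h]=[h]$ by (\ref{eqcov}). Otherwise let $L=[h]>0$. Then $\delta(h,L)>0$ by (\ref{eqdelta}), and Proposition \ref{propquant} gives $[T_{\sigma}h]<[h]$.
\end{proof}

\subsection{General nonlinearities}

\begin{proof}[Proof of Theorem \ref{thmgeneral}]
Let $\sigma=s-\frac{n}{2}$ and $h=f(u)^{-\frac{1}{n+\sigma}}$. This is a positive Lipschitz function. The equation says $u=K(f(u))$, so by (\ref{eqGreen}),
\begin{equation}
T_{\sigma}h=\operatorname{const}\cdot u^{1/\sigma}.\label{eqTu}
\end{equation}
Condition (\ref{eqf}) means that $\log f(t)$ is a Lipschitz function of $\log t$ with constant $\frac{n+\sigma}{|\sigma|}$. Therefore
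\[
\left|\log\frac{h(x)}{h(y)}\right|\leq\frac{1}{|\sigma|}\left|\log\frac{u(x)}{u(y)}\right|=\left|\log\frac{T_{\sigma}h(x)}{T_{\sigma}h(y)}\right|.
\]
By Lemma \ref{lemconvex}, $[h]\leq[T_{\sigma}h]$. So equality holds in Theorem \ref{thmcontraction}, and $h$ is a multiple of some $b_{a}$. By (\ref{eqcov}) and (\ref{eqTu}), $u=cb_{a}^{\sigma}$. Finally, $f(u)=h^{-n-\sigma}$ is a constant multiple of $u^{-\frac{n+\sigma}{\sigma}}=u^{\frac{n+2s}{n-2s}}$.
\end{proof}

\subsection{The perturbed equation}

In this subsection $\sigma=s-\frac{n}{2}>0$, so that $\alpha_{\ast}=\frac{n+\sigma}{\sigma}>1$.

\begin{proof}[Proof of parts (i) and (ii) of Theorem \ref{thmmain}]
For $f(t)=\varepsilon t+t^{-\alpha}$ we have
\[
-\alpha\leq\frac{tf^{\prime}(t)}{f(t)}<1.
\]
So (\ref{eqf}) holds when $\alpha\leq\alpha_{\ast}$. Unless $(\alpha,\varepsilon)=(\alpha_{\ast},0)$, the function $t^{\alpha_{\ast}}f(t)$ is then strictly increasing, and $f$ is not a multiple of $t^{-\alpha_{\ast}}$ on any interval. By Theorem \ref{thmgeneral}, every solution is constant.

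For any $\alpha$ and $\varepsilon$, integrating (\ref{eqmain}) gives
\[
(1-\varepsilon)\int_{S^{n}}ud\mu=\int_{S^{n}}u^{-\alpha}d\mu.
\]
This determines the constant in (i) and also proves (ii).
\end{proof}

\begin{proof}[Proof of part (iii) of Theorem \ref{thmmain}]
Let $X$ be the Banach space of continuous functions on $S^{n}$ which depend only on $x_{n+1}$. With $u=(1-\varepsilon)^{-\frac{1}{1+\alpha}}(1+w)$, equation (\ref{eqmain}) becomes
\[
G(\varepsilon,w):=1+w-K\left(\varepsilon(1+w)+(1-\varepsilon)(1+w)^{-\alpha}\right)=0.
\]
The map $G$ is smooth for $w$ near $0$ in $X$, and $G(\varepsilon,0)=0$. Its linearization is
\[
G_{w}(\varepsilon,0)=\operatorname{id}-\beta(\varepsilon)K,\qquad\beta(\varepsilon)=\varepsilon-\alpha(1-\varepsilon).
\]
At $\varepsilon_{0}=\frac{\alpha-\alpha_{\ast}}{\alpha+1}$ we have $\beta=-\alpha_{\ast}=1/\kappa_{1}$. By (\ref{eqeigen}), $|\kappa_{l}|$ is strictly decreasing in $l$. Hence the kernel of $G_{w}(\varepsilon_{0},0)$ in $X$ is spanned by $x_{n+1}$. Since $K$ is compact and symmetric, the range consists of the functions in $X$ orthogonal to $x_{n+1}$. It does not contain
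\[
G_{w\varepsilon}(\varepsilon_{0},0)x_{n+1}=\frac{1+\alpha}{\alpha_{\ast}}x_{n+1}.
\]
These are the hypotheses of the theorem on bifurcation from a simple eigenvalue \cite[Theorem 1.7]{CR}. It gives a continuous curve of zeros $(\varepsilon(t),w(t))$ of $G$ with $\varepsilon(0)=\varepsilon_{0}$ and $w(t)=tx_{n+1}+o(t)$. For small $t\neq0$ the corresponding $u$ is positive and nonconstant, and it is smooth by elliptic regularity.
\end{proof}

\section{Other applications of Theorem \ref{thmcontraction}\label{sec4}}

Since Lemma \ref{lemconvex} ignores signs, the argument extends to systems which are not cooperative. We illustrate this with the logarithmic kernel on $S^{2}$.

\begin{proposition}
Let $(a_{il})$ be a real $k\times k$ matrix with $\sum_{l}|a_{il}|<8\pi$ for each $i$. If the smooth real valued functions $w_{1},\dots,w_{k}$ on $S^{2}$ satisfy
\[
-\Delta w_{i}=\sum_{l=1}^{k}a_{il}\left(\frac{\exp w_{l}}{\int_{S^{2}}\exp w_{l}\,d\mu}-\frac{1}{4\pi}\right),\quad1\leq i\leq k,
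\]
then all of them are constant.
\end{proposition}

\begin{proof}
Let $h_{i}=\exp(-w_{i}/2)$. Since $\Delta_{x}\log|x-y|^{2}=4\pi\delta_{y}-1$, the system gives
\[
\log h_{i}=\sum_{l}\frac{a_{il}}{8\pi}\log T_{0}h_{l}+\operatorname{const}.
\]
By Lemma \ref{lemconvex} and Theorem \ref{thmcontraction}, $[h_{i}]\leq\sum_{l}\frac{|a_{il}|}{8\pi}[h_{l}]$. Hence $\max_{i}[h_{i}]=0$.
\end{proof}

For the $SU(3)$ Toda system, with $a_{11}=a_{22}=2\rho$ and $a_{12}=a_{21}=-\rho$, this gives uniqueness for $0<\rho<\frac{8\pi}{3}$. The endpoint is the first value of $\rho$ at which the linearization at the constant solution has nonconstant functions in its kernel.

Proposition \ref{propquant} also shows that the iterates of $T_{\sigma}$ converge, with no M\"{o}bius transformations inserted between the steps.

\begin{proposition}
\label{propiteration}Let $\sigma>-\frac{n}{2}$, let $h$ be positive and Lipschitz, and let $h_{k}=T_{\sigma}^{k}h/\max T_{\sigma}^{k}h$. Then $h_{k}$ converges uniformly to a positive multiple of some $b_{a}$.
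\end{proposition}

\begin{proof}
By Theorem \ref{thmcontraction}, $L_{k}=[h_{k}]$ decreases to some $L\geq0$. So the $h_{k}$ are uniformly Lipschitz and uniformly positive. Let $g$ be the uniform limit of a subsequence. Then $[g]\leq L$. If $L=0$, then $g$ is constant. If $L>0$, then
\[
L_{k+1}\leq\left(1-c_{0}\delta(h_{k},L_{k})\right)L_{k}
\]
forces $\delta(h_{k},L_{k})\rightarrow0$, and so $\delta(g,L)=0$. By (\ref{eqdelta}), in both cases $g=cb_{a}$ and $[g]=\lim[h_{k}]$.

Fix one such $g$ and choose $\phi$ such that $g_{\phi}$ is constant. We apply the previous paragraph to $h_{\phi}$. By (\ref{eqcov}), its normalized iterates are multiples of $(h_{k})_{\phi}$, and they have a constant limit point. Hence $[(h_{k})_{\phi}]\rightarrow0$, and the whole sequence $h_{k}$ converges to $g$.
\end{proof}

For $n=2$ and $\sigma=0$, the metrics $h_{k}^{-2}g_{S^{2}}$, scaled to have area $4\pi$, form the Ricci iteration of \cite{R}. Its smooth convergence modulo M\"{o}bius transformations was proved by Darvas and Rubinstein \cite{DR}.

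\section{Further remarks\label{sec5}}

Theorem \ref{thmcontraction} gives explicit estimates when the coefficient is not constant. Let $s$ be as in Theorem \ref{thmgeneral} and $\sigma=s-\frac{n}{2}$. Let $Q$ be a positive Lipschitz function, and let $u$ be a solution of
\[
P_{2s}u=\left(P_{2s}1\right)Qu^{p},\qquad\text{where }r:=n+\sigma-|p\sigma|>0.
\]
Take $h=(Qu^{p})^{-\frac{1}{n+\sigma}}$ and $t=\frac{|p\sigma|}{n+\sigma}<1$. Theorem \ref{thmcontraction} and Lemma \ref{lemconvex} give
\[
[u^{1/\sigma}]\leq[h]\leq t[u^{1/\sigma}]+(1-t)[Q^{1/r}].
\]
Hence $[u^{1/\sigma}]\leq[Q^{1/r}]$, and in particular $|\nabla\log u|\leq|\sigma|[Q^{1/r}]$. When $p\sigma\leq0$, the first of these bounds is attained by $u=b_{a}^{\sigma}$, with $Q$ a multiple of $b_{a}^{-r}$.

Two ranges of parameters in (\ref{eqmain}), both outside the question of \cite{HN}, are not settled here. For $\varepsilon<0$ the nonlinearity changes sign and Theorem \ref{thmgeneral} does not apply. For $\alpha>\alpha_{\ast}$, part (iii) of Theorem \ref{thmmain} shows that uniqueness fails for some $\varepsilon\in(0,1)$, but we have not determined all the values of $\varepsilon$ for which it fails.

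\end{document}
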